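\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ham}{{\rm Ham}}

\begin{document}

\title{Symmetries of infinite order in the quantum\\
cohomology of rational homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a rational homogeneous space. Seidel's representation sends
$\pi_1({\rm Aut}(X))$ to a finite group of Schubert classes. We show
that the image of $\pi_1(\Ham(X))$ can be much larger: for infinitely
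many $X$, one of which has Picard number one, it contains a Schubert
class of infinite order. For this variety, the orthogonal Grassmannian
$OG(2,7)$, we determine the image up to sign. We also prove that its
symplectic deformation class contains exactly two K\"ahler manifolds up
to biholomorphism.

The proofs use smooth degenerations of $X$ to varieties with new
automorphisms, and the recognition theorems of Mok and of Hwang and Li.
\end{abstract}

\section{Introduction}

Let $G$ be a complex simple group of adjoint type and let $X=G/P$. We
endow $X$ with a K\"ahler form in the class $c_1(X)$, invariant under a
maximal compact subgroup of $G$. This subgroup then lies in the group
$\Ham(X)$ of Hamiltonian diffeomorphisms. Let $QH^*(X)_{loc}$ be the
integral small quantum cohomology ring, with the quantum parameters
inverted. Write $U(X)$ for the group of its homogeneous units, modulo
the monomials in these parameters. Seidel \cite{seidel} constructed a
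homomorphism
$$\cS:\pi_1(\Ham(X))\longrightarrow U(X)$$
(see \cite{MS} for integer coefficients).

Chaput, Manivel and Perrin \cite{CMP} computed the restriction of $\cS$
to $\pi_1(G)$. It is injective, its values are Schubert classes, and
multiplication by these classes permutes the Schubert basis up to
monomials. When $G={\rm Aut}^0(X)$, one may ask whether this accounts
for the whole image of $\cS$. Up to sign it does for projective spaces,
which have no other homogeneous units. Our first result shows that in
general it does not.

We denote by $OG(k,N)$ the variety of isotropic $k$-planes in a
nondegenerate quadratic space of dimension $N$ (one of its two
components if $N=2k$). We denote by $OF(k,n;2n)$ the variety of pairs
$A\subset U$ with $\dim A=k$ and $U\in OG(n,2n)$.

\begin{theo}\label{infinite}
In each of the following cases, the Schubert class $\sigma$ is the
Seidel element of a Hamiltonian circle action on $X$, and has infinite
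order in $U(X)$.
\begin{itemize}
\item[(a)] $X=OG(2,7)$, and $\sigma$ is the class $\tau_2$ of the planes
meeting a given maximal isotropic subspace nontrivially.
\item[(b)] $X=Fl(1,2;2m)$ with $m\geq2$, and $\sigma$ is the pull-back
of the hyperplane class of $Gr(2,2m)$.
\item[(c)] $X=OF(k,n;2n)$ with $3\leq3k<2n-2$, and $\sigma=c_k(A^\vee)$.
\end{itemize}
In particular, $\pi_1(\Ham(X))$ is infinite.
\end{theo}

In case (a), the nontrivial element of $\pi_1(SO_7)$ is sent to the
class $\tau_4$ of the planes containing a given isotropic vector
\cite{CMP}. Together with the new loop, it produces every unit up to
sign.

\begin{theo}\label{image}
For $X=OG(2,7)$ we have
$$U(X)/\{\pm1\}=\langle\tau_4\rangle\times\langle\tau_2\rangle
\simeq\Z/2\Z\times\Z,$$
and $\cS$ induces a split surjection from $\pi_1(\Ham(X))$ onto this
group.
\end{theo}

The new circle action is holomorphic for a second complex structure on
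$OG(2,7)$. This structure is that of a horospherical $G_2$-variety
$X_0$, which Pasquier and Perrin \cite{PP} showed to be a degeneration
of $OG(2,7)$. Hwang and Li \cite{HL} proved that there is no other
smooth projective degeneration. We extend their theorem to all
compatible complex structures.

\begin{theo}\label{kahler}
A compact K\"ahler manifold which is symplectic deformation equivalent
to $OG(2,7)$ is biholomorphic to $OG(2,7)$ or to $X_0$.
\end{theo}

The idea that a jump of complex structure creates Hamiltonian loops goes
back to Gromov's study of the non-monotone forms on $S^2\times S^2$
\cite{gromov}; see also \cite{seidel}. The degeneration used in case (b)
comes from Weber and Wi\'sniewski \cite{WW}, and related ones in type
$D$ appear in \cite{Li}. The quantum cohomology of horospherical
varieties of Picard number one is studied in \cite{GPPS}. Divisor
classes occur as Seidel elements in the work of Biran and Jerby
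\cite{BJ} on varieties with a small dual.

These results fall short of a description of the image of $\cS$ for
every $G/P$. We have not obtained one, even for $Gr(2,5)$ (see Remark
\ref{open}).

In Section 2 we compute the Seidel element of a $\C^*$-action with two
fixed components. Cases (b) and (c) of Theorem \ref{infinite} follow in
Section 3. Case (a) and Theorem \ref{image} are proved in Section 4, and
Theorem \ref{kahler} in Section 5. Throughout, degrees of cohomology
classes are complex codimensions. We use the equality of algebraic and
symplectic Gromov--Witten invariants \cite{LT} without further comment.

\section{Seidel's representation}

\subsection{Algebraic loops}

Let $Y$ be a Fano manifold of dimension $N$ with an action of $\C^*$.
The subgroup $S^1$ acts in a Hamiltonian way for any $S^1$-invariant
K\"ahler form in the class $c_1(Y)$. Consider the fibration
$$M=(\C^2-\{0\})\times^{\C^*}Y\longrightarrow\p^1,$$
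with vertical tangent bundle $T^v$. For a class $s\in H_2(M,\Z)$ of
degree one over $\p^1$, let $M_s$ be the space of genus zero stable maps
of class $s$ with one marked point in a fixed fiber. Its virtual
dimension is $N+c_1(T^v)\cdot s$. Up to the convention for the
orientation of the loop, the Seidel element of the action is
\begin{equation}\label{def}
\sum_sq^{s-s_0}\,ev_*[M_s]^{vir}.
\end{equation}
The choice of the reference class $s_0$ only changes this element by a
monomial.

To transport such loops to other varieties we use a standard consequence
of Moser's theorem.

\begin{fact}\label{moser}
The fibers of a smooth projective family of Fano manifolds over a
connected base, with K\"ahler forms in their first Chern classes, are
symplectomorphic. The symplectomorphism can be chosen to induce parallel
transport on cohomology.
\end{fact}

\subsection{Actions with two fixed components}

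The following is a variant of the computation of leading terms in
\cite{seidel} and \cite{MT}.

\begin{prop}\label{leading}
Suppose that the fixed locus of $\C^*$ in $Y$ has two connected
components $F$ and $F'$, and that all weights on their normal bundles
are $\pm1$. Let $c$ be the codimension of $F$. Suppose that
$c_1(Y)\cdot C>c$ for every rational curve $C\subset Y$. Then $[F]$ is
the Seidel element of the action or of its inverse.
\end{prop}

\begin{proof}
The components $F$ and $F'$ are the source and the sink of the action,
in some order. Each fixed point defines a constant section of $M$. After
inverting the action if necessary, the constant sections through $F$
have normal bundle $\cO^{N-c}\oplus\cO(-1)^c$. Let $s_0$ be their class.
The closure $C$ of a nontrivial orbit joins $F$ to $F'$, and defines a
Hirzebruch surface $\mathbb F_1\subset M$ whose negative section has
class $s_0$. So the constant sections through $F'$ have class $s_0+[C]$.

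We claim that if $M_s$ is nonempty, then $\beta=s-s_0$ is a sum of
classes of rational curves in $Y$. A stable map of class $s$ consists of
a section and of vertical rational curves, so it is enough to consider a
section. The claim is clear if this section lies in $F\times\p^1$ or in
$F'\times\p^1$. Otherwise, let $\C^*$ act on the fibers of $M$. For one
of the two directions, the section tends to the union of a section of
$F\times\p^1$ and of vertical rational curves. This proves the claim.

The term of (\ref{def}) indexed by $s$ has degree $c-c_1(Y)\cdot\beta$.
By hypothesis, it vanishes unless $\beta=0$.

If $\beta=0$, the previous argument shows that every stable map of class
$s$ is a section, and can be deformed to a constant section through $F$.
The normal bundle of such a section has $h^1=0$ and $h^0=\dim F$. Hence
the constant sections form a smooth, open and closed subscheme of
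$M_{s_0}$. Therefore $M_{s_0}=F$ is unobstructed, and its contribution
is $[F]$.
\end{proof}

\section{Grassmann bundles}

In this section we prove Theorem \ref{infinite} in cases (b) and (c).

\subsection{The degeneration}

In both cases, $X$ is the Grassmann bundle of rank $k$ quotients $\cQ$
of a globally generated bundle $\cE$ of rank $r$. The base $B$ is a
homogeneous space with Picard group generated by an ample class $H$, and
$\sigma=c_k(\cQ)$. The data are as follows:
$$\begin{array}{c|cccccc}
 &B&\cE&r&k&c_1(B)&c_1(\cE)\\ \hline
(b)&\p^{2m-1}&\Omega^1(2)&2m-1&1&2mH&(2m-2)H\\
(c)&OG(n,2n)&U^\vee&n&k&(2n-2)H&2H
\end{array}$$
The bundle $\cE$ has a nowhere vanishing section. In case (b) it is
given by a symplectic form on $\C^{2m}$. In case (c) it is given by a
non-isotropic vector, which cannot belong to $U^\perp=U$. We get an
exact sequence of vector bundles
$$0\longrightarrow\cO_B\longrightarrow\cE\longrightarrow\cF
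\longrightarrow0.$$
Multiplying the extension class by $t\in\C$ and taking Grassmann
bundles, we obtain a smooth projective family $(Y_t)$. For $t\neq0$ we
have $Y_t\simeq X$, while $Y_0$ is the Grassmann bundle of
$\cO_B\oplus\cF$.

\begin{lemm}\label{fano}
Each $Y_t$ is Fano, and $c_1(Y_t)\cdot C>k$ for every curve $C$ in
$Y_t$.
\end{lemm}

\begin{proof}
Let $\xi=c_1(\cQ)$. Since $\cE$ and $\cO_B\oplus\cF$ are globally
generated, $\xi$ and $H$ are nef on $Y_t$ and their sum is ample. We
have
$$c_1(Y_t)=r\xi+c_1(B)-kc_1(\cE)=r\xi+r'H,$$
with $r'=2$ in case (b) and $r'=2n-2-2k$ in case (c). Both $r$ and $r'$
are larger than $k$, and the lemma follows.
\end{proof}

Let $\C^*$ act on $\cO_B\oplus\cF$ by scaling the first summand. On
$Y_0$ there are two fixed components, with normal weights $\pm1$. One of
them parametrises the quotients of $\cF$. It is the zero locus of the
section $\cO\to\cQ$, so it has codimension $k$ and class $c_k(\cQ)$. The
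bundle $\cQ$ is defined on the whole family. By Lemma \ref{fano},
Proposition \ref{leading} and Fact \ref{moser}, the class $\sigma$ is
the Seidel element of a Hamiltonian circle action on $X$.

\subsection{The order of the Seidel element}

\begin{lemm}\label{order}
Let $\sigma$ be a Schubert class of finite order in $U(X)$. Then every
power of $\sigma$ in ordinary cohomology is zero or a Schubert class.
\end{lemm}

\begin{proof}
Set the quantum parameters equal to $1$. In the Schubert basis, quantum
multiplication by $\sigma$ is a matrix of finite order with nonnegative
integer entries. Its inverse has the same property, so it is a
permutation matrix. Each quantum power of $\sigma$ is thus a single
Schubert class times a monomial. The ordinary power is its constant term
in the quantum parameters.
\end{proof}

In case (b), the class $\sigma^2$ is the sum of two Schubert classes. In
case (c), the class $\sigma^{2n-2k}$ is represented by the locus where
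$A$ lies in a general subspace of dimension $2k$. This locus has two
connected components, and the class of each is a nonzero sum of Schubert
classes. By Lemma \ref{order}, $\sigma$ has infinite order in both
cases.

\section{Symmetries of the Grassmannian $OG(2,7)$}

In this section $X=OG(2,7)$. It has dimension $7$, index $4$ and degree
$56$, and its even Betti numbers are $1,1,2,2,2,2,1,1$. We write
$R=QH^*(X)_{loc}$, and $R_0$ for its subring of elements of degree zero.

\subsection{The quantum cohomology ring}

Buch, Kresch and Tamvakis \cite[Section 2]{BKT} gave a presentation of
the quantum cohomology of odd orthogonal Grassmannians. For $X$, the
generators are the special Schubert classes $\tau_1,\ldots,\tau_4$ and
the parameter $q$, of degree $4$. The relations are
$$\begin{array}{ll}
\tau_1^3-4\tau_1\tau_2+2\tau_3=0,\qquad&
\tau_2(\tau_1^2-2\tau_2)-\tau_1\tau_3+\tau_4=q,\\[1mm]
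\tau_2^2-\tau_1\tau_3+\tau_4=0,&
\tau_3^2-2\tau_2\tau_4=0.
\end{array}$$
Set $h=\tau_1$, $a=\tau_2$ and $b=h^2-3a$. The first three relations
give
\begin{equation}\label{rel1}
ab=q,\qquad 2\tau_3=h(a-b),\qquad 2\tau_4=a^2-2ab-b^2,
\end{equation}
and the last one becomes
\begin{equation}\label{rel2}
(a+b)(a^2-4ab-b^2)=0.
\end{equation}
In particular $a$ and $b$ are units of $R$. Define elements of $R_0$ by
$$u=a^2/q=a/b,\qquad e=\tau_4/q=(u-2-u^{-1})/2.$$

\begin{lemm}\label{R0}
The elements $1,e,u$ form a $\Z$-basis of $R_0$. There is an isomorphism
$R_0\otimes\Q\simeq\Q\times\Q(\sqrt5)$ for which
$$e=(-1,1),\qquad u=(-1,2+\sqrt5).$$
\end{lemm}

\begin{proof}
In ordinary cohomology, (\ref{rel1}) and (\ref{rel2}) give $ab=0$ and
$a^3=b^3$. Therefore $56=\int h(3a+b)^3=28\int ha^3$, so that
$\int ha^3=2$. It follows that
$$\int\tau_4\tau_3=1,\qquad\int\tau_4\,ha=1,\qquad
\int a^2\tau_3=1,\qquad\int a^2\,ha=2.$$
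This intersection matrix is unimodular. So $\tau_4$ and the ordinary
square of $a$ form a basis of $H^8(X,\Z)$. The quantum square of $a$
differs from the ordinary one by an integer multiple of $q$. Since
$R_0=\Z\oplus q^{-1}H^8(X,\Z)$, the first statement follows.

The algebra $R_0\otimes\Q$ is therefore three-dimensional and generated
by $u$. By (\ref{rel2}) we have $(u+1)(u^2-4u-1)=0$, which gives the
second statement.
\end{proof}

\subsection{Units}

\begin{prop}\label{units}
The homogeneous units of $R$ are the elements
$$\pm e^ia^jq^l,\qquad i\in\{0,1\},\quad j,l\in\Z,$$
and these elements are pairwise distinct. Those which belong to
$H^4(X,\Z)$ are $\pm a$ and $\pm b$.
\end{prop}

\begin{proof}
By Lemma \ref{R0}, the ring $R_0$ is contained in $\Z\times\Z[\sqrt5]$.
The units of $\Z[\sqrt5]$ are the numbers $\pm(2+\sqrt5)^j$. Hence the
units of $R_0$ are the elements $\pm e^iu^j$, and they are pairwise
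distinct. As $a$ is a unit of degree two with $a^2=qu$, this proves the
first statement for units of even degree.

Suppose there is a unit of odd degree. Multiplying it by a power of $a$,
we get a unit $w$ of degree one. The element
$$h^2/a=3+u^{-1}=(2,1+\sqrt5)$$
is invertible in $R_0\otimes\Q$. So we may write $w=hv$ with
$v=(v_1,v_2)\in R_0\otimes\Q$. Then $w^2/a$ is a unit of $R_0$ with
first coordinate $2v_1^2$. This is impossible, because $v_1$ is
rational.

Finally, let $w=xa+yb$ be a unit, with $x,y\in\Q$. Then
$$w/a=x+yu^{-1}=(x-y,\;x-2y+y\sqrt5)$$
is a unit of $R_0$. In particular $y$ is an integer, and after a change
of sign we may assume that $x-y=1$. The norm of the second coordinate is
then $1-2y-4y^2$. It equals $\pm1$ only for $y=0$ and $y=-1$, which give
$w=a$ and $w=-b$.
\end{proof}

\subsection{The horospherical degeneration}

Let $v_1$ and $v_2$ be highest weight vectors in the two fundamental
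representations $V_7$ and $V_{14}$ of $G_2$. Set
$$X_0=\overline{G_2\cdot[v_1+v_2]}\subset\p(V_7\oplus V_{14}).$$
We use the following results of Pasquier \cite{pasquier} and of Pasquier
and Perrin \cite{PP}.

\begin{fact}\label{X0}
The variety $X_0$ is a Fano manifold of dimension $7$ and Picard number
one, and is not homogeneous. It meets $\p(V_7)$ and $\p(V_{14})$ along
the closed $G_2$-orbits, both of dimension $5$. It is the central fiber
of a smooth projective family with general fiber $OG(2,7)$.
\end{fact}

We can now prove Theorem \ref{infinite}(a) and Theorem \ref{image}. Let
$\C^*$ act on $V_7\oplus V_{14}$ by scaling the first summand. This
action preserves $X_0$, since it commutes with $G_2$ and moves
$[v_1+v_2]$ inside its orbit under the maximal torus. The fixed
components are the two closed orbits $F$ and $F'$. They have codimension
two, and their normal weights are $\pm1$ because this is so in the
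ambient projective space.

The index of $X_0$ is $4$, so Proposition \ref{leading} applies to both
components. Its proof shows that $[F]$ and $[F']$ are the Seidel
elements of the two opposite actions. Let us identify $X_0$ with $X$ by
Fact \ref{moser}. Then $[F]$ and $[F']$ are units of $R$ which lie in
$H^4(X,\Z)$, and their product is $q$. Both have positive intersection
with $h^5$. Since
$$\int h^5a=18,\qquad\int h^5b=2,$$
Proposition \ref{units} gives $\{[F],[F']\}=\{a,b\}$.

Thus $\tau_2=a$ is the Seidel element of a Hamiltonian circle action
$\gamma$ on $X$. By Proposition \ref{units}, it has infinite order, and
$$U(X)/\{\pm1\}=\langle\tau_4\rangle\times\langle\tau_2\rangle
\simeq\Z/2\Z\times\Z.$$
The group $\pi_1(\Ham(X))$ is abelian. We therefore get a section of
$\cS$ modulo signs by sending $\tau_2$ to $\gamma$, and $\tau_4$ to the
loop of order two coming from $\pi_1(SO_7)$. This completes both
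proofs.\qed

\begin{rema}
The coefficient of $u$ in $u^j=\tau_2^{2j}/q^j$, in the basis $1,e,u$,
is half the Fibonacci number $F_{3j}$. So the numbers of sections in the
fibrations defined by the iterates of $\gamma$ grow exponentially.
\end{rema}

\begin{rema}\label{open}
By the rigidity theorem of Hwang and Mok \cite{HM05}, with the exception
found in \cite{PP}, no other $G/P$ of Picard number one has a nontrivial
smooth projective degeneration. Our method therefore gives no further
example of Picard number one. Units of infinite order do exist in other
cases, for instance the hyperplane class of $Gr(2,5)$. We do not know
whether a nonzero power of this class is a Seidel element.
\end{rema}

\section{K\"ahler structures}

We turn to Theorem \ref{kahler}. Let $Y$ be a compact K\"ahler manifold
which is symplectic deformation equivalent to $X=OG(2,7)$. The
equivalence identifies the cohomology rings, the Chern classes and the
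Gromov--Witten invariants. Since $b_2(Y)=1$, the class $c_1(Y)$ is a
positive multiple of the K\"ahler class. So $Y$ is Fano, its Picard
group is generated by the ample class $h$, and $c_1(Y)=4h$.

We follow the strategy of Hwang and Mok for deformation rigidity.
Gromov--Witten invariants will provide the information that they obtain
by specialisation.

\subsection{Lines through a general point}

Let $y\in Y$ be a general point. Let $K$ be the space of one-pointed
genus zero stable maps of degree one which send the marked point to $y$.
These maps have irreducible domain and no automorphisms, and they are
free because $y$ is general. Hence $K$ is smooth and projective, of pure
dimension two. At this stage it could be empty or disconnected.

Taking the tangent direction at the marked point defines a finite
morphism
$$\theta:K\longrightarrow\p(T_yY)$$
by \cite{kebekus}, which is birational onto its image on each component
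by \cite{HM04}. Let $\psi=\theta^*\cO(1)$, an ample and globally
generated class.

\begin{lemm}\label{numbers}
On $K$ we have $\psi^2=4$, $c_1(K)\psi=6$ and $c_1(K)^2=8$.
\end{lemm}

\begin{proof}
Let $p:\mathcal C\to K$ be the universal curve, $D\subset\mathcal C$ the
marked section and $f:\mathcal C\to Y$ the evaluation map. For
$\alpha\in H^4(Y,\Q)$, set $T(\alpha)=p_*f^*\alpha$. The class $f^*h$
has degree one on the fibers of $p$ and is trivial on $D$, whose normal
bundle is $-\psi$. Hence $f^*h=D+p^*\psi$, and $T(h^2)=\psi$. The
Grothendieck--Riemann--Roch theorem gives
$$c_1(K)=T({\rm ch}_2(Y))+\tfrac12(\dim K)\psi=T({\rm ch}_2(Y)+h^2),$$
see \cite[Proposition 1.3]{AC}. Since all lines through $y$ are
unobstructed, we have
$$\int_KT(\alpha)T(\beta)=\langle[{\rm pt}],\alpha,\beta\rangle_1.$$
The three numbers of the lemma are therefore Gromov--Witten invariants,
and we may compute them on $X$. There $K=\p^1\times\p^1$ and
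$\psi=\cO(1,2)$.
\end{proof}

\begin{prop}\label{scroll}
The polarised surface $(K,\psi)$ is a rational normal scroll of type
$(2,2)$ or $(1,3)$.
\end{prop}

\begin{proof}
Let $K_1,\ldots,K_N$ be the components of $K$, with degrees $d_i$ and
sectional genera $g_i$. By Lemma \ref{numbers} and adjunction,
$$\sum d_i=4,\qquad\sum g_i=N-1.$$
Since $\theta$ is birational on $K_i$, we have
$g_i\leq(d_i-1)(d_i-2)/2$.

Suppose that $N>1$. The only possibility is then $N=2$, with
$(d_1,g_1)=(3,1)$ and $d_2=1$. In this case $K_2=\p^2$. The surface
$\theta(K_1)$ is a cubic in $\p^3$ with a smooth plane section, so it is
normal, and hence isomorphic to $K_1$. This gives $c_1(K)^2=3+9=12$,
contradicting Lemma \ref{numbers}.

So $K$ is connected, of degree $4$ and sectional genus zero. It is thus
the Veronese surface or a smooth rational quartic scroll. The first case
is excluded by $c_1(K)^2=8$.
\end{proof}

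\subsection{The tangent map}

Let $W\subset T_yY$ be the linear span of the cone over $\theta(K)$. It
is a quotient of the six-dimensional space $V=H^0(K,\psi)^\vee$, so
$W\neq T_yY$. As $y$ varies, these spaces define a proper distribution
on an open subset of $Y$.

We need two results of Hwang and Mok on the distribution spanned by the
minimal rational tangents (see \cite[Section 2]{hwang}). On a Fano
manifold of Picard number one, it is not integrable if it is proper.
Moreover its Frobenius bracket vanishes on $v\wedge v'$, whenever $v$ is
a general point of the cone over $\theta(K)$ and $v'$ is tangent to this
cone at $v$.

\begin{prop}\label{normal}
The map $V\to W$ is an isomorphism.
\end{prop}

\begin{proof}
By these two results, there is a nonzero skew form on $W$ which vanishes
on all such pairs $(v,v')$. Let $\varphi$ be its pull-back to $V$.

Let $(e_1,e_2)$ be the type of the scroll, and write
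$V=S^{e_1}\C^2\oplus S^{e_2}\C^2$. Let $v_i(t)$ parametrise the rational
normal curve in the $i$-th summand. At the point $v=s_1v_1+s_2v_2$, the
tangent space to the cone over $K$ is spanned by $v_1$, $v_2$ and
$s_1v_1'+s_2v_2'$. The condition on $\varphi$ gives
$$\varphi(v_1,v_2)=\varphi(v_1,v_1')=\varphi(v_2,v_2')=
\varphi(v_1,v_2')+\varphi(v_2,v_1')=0.$$
Differentiating the first equation gives
$\varphi(v_1,v_2')=\varphi(v_2,v_1')$, so both of these terms vanish.
Hence each polynomial
$$f_{ij}(t,t')=\varphi(v_i(t),v_j(t'))$$
is divisible by $(t-t')^2$. Being skew-symmetric, $f_{ii}$ is even
divisible by $(t-t')^3$. On the other hand, $f_{ij}$ has bidegree at
most $(e_i,e_j)$.

In type $(2,2)$, this forces $f_{11}=f_{22}=0$, and $f_{12}$ is a
nonzero multiple of $(t-t')^2$. So $\varphi$ is nondegenerate. In type
$(1,3)$, it forces $f_{11}=f_{12}=0$, and $f_{22}$ is a nonzero multiple
of $(t-t')^3$. So $\p(\ker\varphi)$ is the directrix line of the scroll.

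In both cases $\p(\ker\varphi)\subset K$. The center of the projection
from $\p(V)$ to $\p(W)$ is contained in $\p(\ker\varphi)$. It is also
disjoint from $K$, because the sections in $W^\vee$ generate $\psi$. It
is therefore empty.
\end{proof}

We can now conclude the proof of Theorem \ref{kahler}. By Propositions
\ref{scroll} and \ref{normal}, the variety of minimal rational tangents
of $Y$ at a general point is a rational normal scroll of type $(2,2)$ or
$(1,3)$, spanning a hyperplane of $\p(T_yY)$.

Let $Z$ be $OG(2,7)$ or $X_0$. A Fano manifold of Picard number one is
isomorphic to $Z$ as soon as its variety of minimal rational tangents at
a general point is projectively equivalent to that of $Z$. For the
homogeneous contact manifold $OG(2,7)$ this is a theorem of Mok
\cite{mok}, and for $X_0$ it is the main theorem of Hwang and Li
\cite{HL}.

Type $(2,2)$ is that of $OG(2,7)$, so in this case $Y\simeq OG(2,7)$. By
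Facts \ref{moser} and \ref{X0}, the results of this section apply to
$X_0$ itself. Since $X_0$ is not homogeneous, its type must be $(1,3)$.
Hence $Y\simeq X_0$ in the remaining case.\qed

\begin{thebibliography}{99}

\bibitem{AC} C. Araujo, A.-M. Castravet, {\it Polarized minimal families
of rational curves and higher Fano manifolds}, Amer. J. Math. 134
(2012).

\bibitem{BJ} P. Biran, Y. Jerby, {\it The symplectic topology of
projective manifolds with small dual}, Int. Math. Res. Not. (2013).

\bibitem{BKT} A. Buch, A. Kresch, H. Tamvakis, {\it Quantum Pieri rules
for isotropic Grassmannians}, Invent. Math. 178 (2009).

\bibitem{CMP} P.-E. Chaput, L. Manivel, N. Perrin, {\it Affine
symmetries of the equivariant quantum cohomology ring of rational
homogeneous spaces}, Math. Res. Lett. 16 (2009).

\bibitem{GPPS} R. Gonzales, C. Pech, N. Perrin, A. Samokhin,
{\it Geometry of horospherical varieties of Picard rank one}, Int. Math.
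Res. Not. (2022).

\bibitem{gromov} M. Gromov, {\it Pseudo holomorphic curves in symplectic
manifolds}, Invent. Math. 82 (1985).

\bibitem{hwang} J.-M. Hwang, {\it Geometry of minimal rational curves on
Fano manifolds}, ICTP Lect. Notes 6 (2001).

\bibitem{HL} J.-M. Hwang, Q. Li, {\it Recognizing the
$G_2$-horospherical manifold of Picard number 1 by varieties of minimal
rational tangents}, Transform. Groups.

\bibitem{HM04} J.-M. Hwang, N. Mok, {\it Birationality of the tangent
map for minimal rational curves}, Asian J. Math. 8 (2004).

\bibitem{HM05} J.-M. Hwang, N. Mok, {\it Prolongations of infinitesimal
linear automorphisms of projective varieties and rigidity of rational
homogeneous spaces of Picard number 1 under K\"ahler deformation},
Invent. Math. 160 (2005).

\bibitem{kebekus} S. Kebekus, {\it Families of singular rational
curves}, J. Algebraic Geom. 11 (2002).

\bibitem{LT} J. Li, G. Tian, {\it Comparison of algebraic and symplectic
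Gromov--Witten invariants}, Asian J. Math. 3 (1999).

\bibitem{Li} Q. Li, {\it Fano deformation rigidity of rational
homogeneous spaces of submaximal Picard numbers}, Math. Ann. 383 (2022).

\bibitem{MS} D. McDuff, D. Salamon, {\it $J$-holomorphic curves and
symplectic topology}, AMS Colloquium Publications 52 (2004).

\bibitem{MT} D. McDuff, S. Tolman, {\it Topological properties of
Hamiltonian circle actions}, Int. Math. Res. Pap. (2006).

\bibitem{mok} N. Mok, {\it Recognizing certain rational homogeneous
manifolds of Picard number 1 from their varieties of minimal rational
tangents}, AMS/IP Stud. Adv. Math. 42 (2008).

\bibitem{pasquier} B. Pasquier, {\it On some smooth projective two-orbit
varieties with Picard number 1}, Math. Ann. 344 (2009).

\bibitem{PP} B. Pasquier, N. Perrin, {\it Local rigidity of
quasi-regular varieties}, Math. Z. 265 (2010).

\bibitem{seidel} P. Seidel, {\it $\pi_1$ of symplectic automorphism
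groups and invertibles in quantum homology rings}, Geom. Funct. Anal. 7
(1997).

\bibitem{WW} A. Weber, J. Wi\'sniewski, {\it On rigidity of flag
manifolds}, Int. Math. Res. Not. (2018).

\end{thebibliography}

\end{document}
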